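\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\vol}{vol}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\FF{\mathbb{F}}
\newcommand\cT{\mathcal{T}}
\newcommand\cN{\mathcal{N}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fJ{\mathfrak{J}}
\newcommand\fc{\mathfrak{c}}
\newcommand\vx{\mathbf{x}}
\newcommand\vy{\mathbf{y}}
\newcommand\vu{\mathbf{u}}
\newcommand\vv{\mathbf{v}}
\newcommand\vl{\mathbf{l}}
\newcommand\vQ{\mathbf{Q}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Manin's conjecture for cubic hypersurfaces blown up along a line}
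\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frei and Loughran proved the Batyrev--Manin conjecture for many conic bundles, for heights far from the anticanonical one. We remove all restrictions on the height for a class of conic bundles of large dimension over $\QQ$. The class contains the blow-up of any smooth cubic hypersurface of dimension at least $105$ along any rational line. We obtain Manin's conjecture with Peyre's constant, and the Batyrev--Manin conjecture for every big divisor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Batyrev--Manin conjecture}
Let $X$ be a Fano variety over $\QQ$ with a rational point. Let $L$ be a big $\QQ$-divisor on $X$, and let $H$ be the height defined by an adelic metric on $L$. For an open set $U\subset X$, write $N(U,H,B)$ for the number of points of $U(\QQ)$ of height at most $B$. Batyrev and Manin \cite{BM} proposed that
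\begin{equation}\label{eq:BM}
N(U,H,B)\sim c_{U,H}\,B^{a(L)}(\log B)^{b(L)-1},\qquad c_{U,H}>0,
\end{equation}
when $U$ is small enough. The exponents are recalled in \S\ref{sec:conj}. The central case $L=-K_X$ is Manin's conjecture \cite{FMT}, and there Peyre \cite{Pe} predicted the constant.

Frei and Loughran \cite{FL} considered conic bundles $\pi:X\to\PP^n$ and the divisors $-K_X+\alpha F$, where $F$ is the pull-back of a hyperplane. They proved \eqref{eq:BM} for large $\alpha$ by estimating the number of points on each fibre separately. Such an estimate can never be better than $O(1)$. For small $\alpha$ there are many more fibres in play than there should be points, so one has to show that most of these fibres contribute nothing. At $\alpha=0$ there is the further difficulty that fibres of every height contribute to the main term. We overcome both problems when the base has large dimension.

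\subsection{Cubic hypersurfaces}
The classical example comes from projecting a cubic hypersurface away from one of its lines. For this, \eqref{eq:BM} is proved in \cite{FL} when $\alpha>2$.

\begin{theorem}\label{thm:cubic}
Let $n\geq104$, and let $X$ be the blow-up of a smooth cubic hypersurface in $\PP^{n+2}_\QQ$ along a line defined over $\QQ$. There is a dense open $U_0\subset X$ such that \eqref{eq:BM} holds for every dense open $U\subset U_0$, every big $\QQ$-divisor $L$ and every height $H$ associated to $L$. For $L=-K_X$ we have
$$N(U,H,B)\sim c_H B\log B,$$
where $c_H$ is Peyre's constant.
\end{theorem}

Neither the cubic nor the line is assumed to be general. Every cubic hypersurface of this dimension contains a rational line, by Wooley \cite{Wo}.

\subsection{Conic bundles with larger discriminant}
Let $\FF_n(0,0,a)$ be the projective bundle of $\mathcal O\oplus\mathcal O\oplus\mathcal O(a)$ over $\PP^n$. The variety in Theorem \ref{thm:cubic} is a hypersurface of bidegree $(1,2)$ in $\FF_n(0,0,1)$. Our proof works for every $a\geq1$, and so for discriminants of arbitrarily large degree $2a+3$.

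\begin{theorem}\label{thm:main}
Let $a\geq1$ and $n\geq 8+24a\cdot4^a$. Then the conclusions of Theorem~\ref{thm:cubic} hold for every smooth hypersurface $X\subset\FF_n(0,0,a)$ of bidegree $(1,2)$ over $\QQ$.
\end{theorem}

Schindler \cite{Sc} and Mignot \cite{Mi} proved Manin's conjecture by the circle method for hypersurfaces in toric varieties of Picard rank two. They need both sets of variables to be large, and a conic has only three. Fibrations with fibres of small dimension have been treated by counting along two different projections, for example by Le Boudec \cite{LB}, Browning and Heath-Brown \cite{BHB20}, and Heath-Brown and Loughran \cite{HBL}. Our argument is different. We use the circle method to show that one coefficient of the conic behaves like a free variable, and we count points on the resulting pencil of conics with lattices. The first step is close in spirit to the work of Destagnol and Sofos \cite{DS} and of Destagnol, Lyczak and Sofos \cite{DLS} on averages over the values of polynomials in many variables.

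The large dimension is essential to the method. We prove nothing new about cubic surfaces, which motivated \cite{FL}, and unlike \cite{FL} we work only over $\QQ$.

\section{Conic bundles and torsors}

\subsection{Conic bundles}
Throughout, $X$ is as in Theorem \ref{thm:main} and $d=2a+1$. We use coordinates $\vy=(y_0,\dots,y_n)\neq0$ and $(\vx,z)=(x_0,x_1,z)\ne0$ on $\FF_n(0,0,a)$, taken modulo the action
\begin{equation}\label{eq:action}
(T,Z)\cdot(\vy;\vx,z)=(T\vy;ZT^a\vx,Zz)
\end{equation}
of $\mathbb G_m^2$. The equation of $X$ is
\begin{equation}\label{eq:G}
G(\vy;\vx,z)=f_\vy(\vx)+z\,\vQ(\vy)\cdot\vx+z^2C(\vy)=0,
\qquad f_\vy(\vx)=\ell_0x_0^2+\ell_1x_0x_1+\ell_2x_1^2.
\end{equation}
Here the $\ell_i$, the entries of $\vQ=(Q_0,Q_1)$, and $C$ are integral forms in $\vy$, of degrees $1$, $a+1$ and $d$ respectively. After a unimodular substitution we may write $\vy=(\vl,\vy')$, where $\vl$ has three coordinates and the $\ell_i$ depend only on $\vl$. Put
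$$D=\ell_1^2-4\ell_0\ell_2,\qquad C_0(\vy')=C(0,\vy'),$$
and let $\Delta(\vy)$ be the Hessian determinant of $G$ with respect to $(\vx,z)$. Let $E\subset X$ be the divisor $z=0$.

\begin{lemma}\label{lem:geom}\
\begin{enumerate}
\item The classes $E$ and $F$ form a basis of $\Pic\bar X$ and span the effective cone. Moreover $-K_X=E+nF$ and $\Br X=\Br\QQ$.
\item For each $\vx\neq0$ over $\bar\QQ$, the linear form $\vy\mapsto f_\vy(\vx)$ is non-zero.
\item The affine variety $\nabla C_0=0$ has dimension at most $5$.
\item The gradient of $G$ in $(\vy,\vx)$ is non-zero whenever $\vy\neq0$ and $(\vx,z)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $X$ is ample, so the Lefschetz theorems and adjunction give $\Pic\bar X$, $\Br X$ and $K_X$. The class $F$ is not big. Neither is $E$, as it is contracted by the birational morphism given by $|E+aF|$. This proves (1).

If (2) fails at $\vx$, choose $\vy\ne0$ with $\vl=0$ and $\vQ(\vy)=0$. Then $X$ is singular at $(\vy;\vx,0)$. If (3) fails, we can impose five further equations to find $\vy\neq0$ with $\nabla C(\vy)=0$ and $\vQ(\vy)=0$. Then $X$ is singular at $(\vy;0,1)$.

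For $z=0$, part (4) follows from (2). For $z\neq0$, the two Euler relations for \eqref{eq:action} show that $G$ and $\partial G/\partial z$ vanish wherever this gradient does. This would contradict smoothness.
\end{proof}

By (2), the $\ell_i$ span a space of dimension at least $2$. If this dimension is $2$, then the pencil of forms $f_\vy$ has no base point, so it is not tangent to the conic of degenerate forms. Hence the quadratic form $D$ has rank at least $2$. We define
$$U_0=\{z\,\ell_0\,D\,\Delta\neq0\}\subset X.$$
Call $\vy\in\ZZ^{n+1}$ \emph{admissible} if $D(\vy)$ is not a square, or if $\ell_0D\Delta$ does not vanish at $\vy$. (Zero counts as a square.) A singular fibre over an admissible $\vy$ is a pair of conjugate lines, and so has only one rational point.

\subsection{Torsors}\label{sec:torsor}
Let $\cT$ be the variety $G=0$ with $\vy\neq0$ and $(\vx,z)\neq0$. We write $\cT(\ZZ)$, $\cT(\ZZ_p)$ and $\cT(\hat\ZZ)$ for the sets of solutions in which both $\vy$ and $(\vx,z)$ are primitive. The map $\cT(\ZZ)\to X(\QQ)$ is onto and four-to-one.

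A height associated to $iE+jF$ is the restriction to $\cT(\ZZ)$ of a positive continuous function $H=\prod_v H_v$ on $\cT(\RR)\times\cT(\hat\ZZ)$. The action \eqref{eq:action} with $T,Z>0$ multiplies $H_\infty$ by $Z^iT^j$. Let $\omega=\prod_v\omega_v$ be the measure on this space defined by the Leray form $d\vy\,d\vx\,dz/dG$. It is non-zero, because $X$ has rational points with $\vl=0$ and $z=0$.

\section{Proof of results}

\subsection{Statement}
For $T,Z>0$, define a measure on $\cT(\RR)\times\cT(\hat\ZZ)$ by
$$\mu_{T,Z}=\frac1{ZT^n}\sum_{\mathbf t}\delta_{((T,Z)^{-1}\cdot\mathbf t,\ \mathbf t)}.$$
The sum runs over $\mathbf t=(\vy;\vx,z)\in\cT(\ZZ)$ with $\vy$ admissible and $z\neq0$. Theorem \ref{thm:main} will follow from the next result, which counts with respect to all heights at once, as advocated in \cite{Pe21}. Convergence is tested against continuous functions of compact support.

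\begin{theorem}\label{thm:measure}\
\begin{enumerate}
\item On each compact set, $\mu_{T,Z}$ is bounded uniformly in $T$ and $Z$.
\item We have $\mu_{T,Z}\to\omega$ as $\min(T,Z)\to\infty$.
\item As $T\to\infty$, the measure $\mu_{T,1}$ tends to a non-zero measure $\omega'$, which gives no mass to the preimage of any proper closed subset of $X$.
\end{enumerate}
\end{theorem}

For a prime $p$, let $c_p$ be the largest valuation of the content of the linear form $\vy\mapsto f_\vy(\vx)$, for primitive $\vx\in\ZZ_p^2$. By Lemma \ref{lem:geom}(2) it is finite, and it is zero for almost all $p$. Fix an even integer $m$ divisible by all $p$ with $c_p>0$, and a residue class $\fc\subset\ZZ^{n+4}$ modulo $m$. We also write $\fc$ for its projections and their $p$-adic closures. Fix non-negative $W\in C_c^\infty(\RR^{n+1}\setminus0)$ and $\Omega\in C_c^\infty(\RR^3\setminus0)$, and put
$$\cN(T,Z)=\sum W\Big(\frac{\vy}T\Big)\,\Omega\Big(\frac{\vx}{ZT^a},\frac zZ\Big).$$
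This sum is over the solutions of \eqref{eq:G} in $\fc$ with $\vy$ admissible, $z\geq1$ and $\gcd(\vx,z)=1$. The vector $\vy$ need not be primitive. For fixed $z$, the local densities are
\begin{align*}
\sigma_p(z)&=\lim_{j\to\infty}p^j\vol\{(\vy,\vx)\in\ZZ_p^{n+3}:\ p^j\mid G,\ (\vx,z)\text{ primitive},\ (\vy,\vx,z)\in\fc\},\\
\fJ(w)&=\int_{G(\vv;\vu,w)=0}W(\vv)\Omega(\vu,w)\,\frac{d\vv\,d\vu}{dG}.
\end{align*}

\begin{proposition}\label{prop:main}
We have $\sigma_p(z)=1+O(p^{-2})$, uniformly in $z$. Put $\fS(z)=\prod_p\sigma_p(z)$. For each $A\geq1$ there is $\delta>0$ such that, for $1\leq Z\leq T^A$,
$$\cN(T,Z)=T^n\sum_{z\geq1}\fS(z)\fJ(z/Z)+O(ZT^{n-\delta}).$$
\end{proposition}

\subsection{Proof strategy of Proposition \ref{prop:main}}
Write $P=f_\vy(\vx)+z\vQ(\vy)\cdot\vx$, so that \eqref{eq:G} reads
$$C(\vy)+P/z^2=0.$$
We detect this equation with the circle method, and keep $z^2\mid P$ as a condition of summation. The equation then has size $T^d$, however large $z$ may be. The solutions of $z^2\mid P$ lie on a few cosets of lattices, and on each of these lattices $z^2$ divides $f_\vy$. If $f_\vy$ is anisotropic over $\QQ$, this forbids short vectors. The sum over $\vx$ can therefore be evaluated on wide major arcs, for each individual $z$. Weyl's inequality for $C$ deals with the other arcs. Isotropic forms are treated separately.

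Until the end of \S\ref{sec:square} we assume that $T\geq 2$ and $1\leq Z\leq T^A$. We always have $|\vy|\ll T$, $|\vQ|\ll T^{a+1}$ and $z\ll Z$, so all integers that occur are of size $T^{O(1)}$. Such a non-zero integer has $O(T^\eps)$ divisors, and only $O(T^\eps)$ integers of this size are composed of its prime factors. Implied constants may depend on $G,m,W,\Omega,A$ and $\eps$. The letters $\eps$ and $\delta$ denote positive numbers that may change from line to line, with $\eps$ arbitrarily small. We put $e(t)=e^{2\pi it}$.

\subsection{Discriminants and densities}
For $D\neq0$, let $s=s(D)$ be the largest integer with $s^2\mid D$, and put $\langle z\rangle=\gcd(z^2,D)^{1/2}$.

\begin{lemma}\label{lem:D}
Each non-zero integer equals $D(\vl)$ for $O(T^{1+\eps})$ vectors $\vl$. There are $O(T^{2+\eps})$ vectors $\vl$ for which $D(\vl)$ is a square. Moreover
\begin{equation}\label{eq:Dsum}
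\sum_{\vl:\,D\neq0}s^{3/4}|D|^{-1/2}\ll T^{2+\eps},
\end{equation}
and
\begin{equation}\label{eq:gcd}
\sum_{z\leq t}\langle z\rangle\ll tT^\eps,\qquad \langle z\rangle\leq z^{4/5}s^{1/5}.
\end{equation}
\end{lemma}

\begin{proof}
If $D$ has rank $2$, use the standard bound for representations by a binary form. If it has rank $3$, fix $\ell_1$ and apply the divisor bound to $\ell_0\ell_2$. This proves the first claim, and the second follows. For \eqref{eq:Dsum}, note that
$$\sum_{s}s^{-1/4}\sum_{0<|j|\ll T^2/s^2}|j|^{-1/2}\ll T.$$
If $j=\gcd(z^2,D)$, then $z$ is a multiple of an integer which is at least $\sqrt j$ and depends only on $j$. This gives the first part of \eqref{eq:gcd}. The second follows from $\gcd(z^2,D)\leq\min(z^2,zs)$.
\end{proof}

For the moment we fix $f=f_\vy$ and regard $\vQ\in\ZZ^2$ as an independent variable. Let $\mathcal S_z$ be the set of $\vx\in\ZZ^2$ with $\gcd(\vx,z)=1$ and $z^2\mid P$. Let $\varrho(z)$ be $z^2$ times its density. Rescaling $\vx$ by $p$-adic units shows that $\varrho$ is multiplicative. Put $\chi_D=\big(\frac{4D}{\cdot}\big)$.

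\begin{lemma}\label{lem:rho}
Let $D\neq0$. Uniformly in $\vQ$,
$$\varrho(z)\ll T^\eps s^{1/2}\langle z\rangle,\qquad \varrho(p^j)\leq(2j+1)p^{v_p(D)/2}.$$
If $p\mid z$ and $p\nmid2D$, then $\varrho(p^{v_p(z)})=(1-1/p)(1+\chi_D(p))$. In this case $P/z^2$ is uniformly distributed in $\ZZ_p$ as $\vx$ runs over the primitive $p$-adic solutions of $z^2\mid P$.
\end{lemma}

\begin{proof}
Let $e_1\mid e_2$ be the elementary divisors of the Hessian matrix of $f$, so that $e_1e_2=|D|$ and $e_1\leq s$. Drop the coprimality condition and detect $z^2\mid P$ with additive characters. Squaring shows that the mean of $e(cP/k)$ over $\vx$, for $\gcd(c,k)=1$, is at most $k^{-1}\sqrt{\gcd(k,e_1)\gcd(k,e_2)}$ in modulus. Hence
$$\varrho(z)\leq\tau(z^2)\sqrt{\gcd(z^2,e_1)\gcd(z^2,e_2)},$$
which gives both bounds. If $p\mid z$ and $p\nmid2D$, then $P\equiv f\bmod p$ has $(p-1)(1+\chi_D(p))$ non-zero roots, and all are non-singular. Hensel's lemma gives the rest.
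\end{proof}

\subsection{A pencil of conics}
Fix a non-negative $\Xi\in C_c^\infty(\RR)$ with $\Xi(-C(\vv))=1$ on the support of $W$. Define
$$\Theta(\theta)=\sum_{z\geq1}\sum_{\substack{\vx\in\mathcal S_z\\(\vx,z)\in\fc}}\Omega\Big(\frac{\vx}{ZT^a},\frac zZ\Big)\,\Xi\Big(\frac P{z^2T^d}\Big)\,e\Big(\frac{\theta P}{z^2}\Big).$$
Let $\fM(R)\subset\RR/\ZZ$ be the set of $\theta=b/q+\gamma T^{-d}$ with $\gcd(b,q)=1$, $1\leq q\leq R$ and $|\gamma|\leq R/q$. It has measure $O(R^2T^{-d})$, and $\fM(T^{d/2})=\RR/\ZZ$. Its arcs are disjoint when $R\leq R_0:=T^{a-1/2}$.

For $\theta\in\fM(R_0)$, let $\Gamma(z)$ be $z^2$ times the mean over $\vx\in\ZZ^2$ of the function which equals $e(bP/(qz^2))$ if $\vx\in\mathcal S_z$ and $(\vx,z)\in\fc$, and which vanishes otherwise. Thus $|\Gamma(z)|\leq\varrho(z)$. Put
$$I(z)=\frac1{z^2T^{2a}}\int_{\RR^2}\Omega\Big(\frac{\vx}{ZT^a},\frac zZ\Big)\,\Xi\Big(\frac P{z^2T^d}\Big)\,e\Big(\frac{\gamma P}{z^2T^d}\Big)d\vx.$$
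If $D\neq0$, a real affine substitution with Jacobian $\asymp|D|^{1/2}$ brings $P$ to the shape $\pm(\xi_1^2+\xi_2^2)+c$ or $\xi_1\xi_2+c$. So the support of the integrand has area $O(z^2T^{d+\eps}|D|^{-1/2})$, and
\begin{equation}\label{eq:I}
I(z)\ll T^{1+\eps}|D|^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:lattice}
Suppose that $D$ is not a square. For $1\leq R\leq R_0$ and $\theta\in\fM(R)$ we have, uniformly in $\vQ$,
$$\Theta(\theta)=T^{2a}\sum_{z\geq1}\Gamma(z)I(z)+O\big(RZT^{a+1/2+\eps}s^{1/2}\big).$$
For every $\theta\in\RR$ we have $\Theta(\theta)\ll ZT^{d+\eps}s^{1/2}|D|^{-1/2}$.
\end{lemma}

\begin{proof}
Partition $\mathcal S_z$ according to the image of $\vx$ in $\PP^1(\ZZ/z\ZZ)$, and consider a non-empty class. Choose a basis of $\ZZ^2$ in which this image is $(1:0)$. In this basis, write $f=f_0x_0^2+f_1x_0x_1+f_2x_1^2$ and $\vQ=(Q_0',Q_1')$. Then $z\mid f_0$. For $\vx=(\lambda,z\nu)$ we find that
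\begin{equation}\label{eq:factor}
\frac P{z^2}=\lambda\cdot\frac{(f_0/z)\lambda+f_1\nu+Q_0'}{z}+f_2\nu^2+Q_1'\nu.
\end{equation}
So the class consists of the points with $\gcd(\lambda,z)=1$ on one coset $\mathcal C$ of the lattice
$$\Lambda=\{(\lambda,z\nu):\ (f_0/z)\lambda+f_1\nu\equiv0\bmod z\}.$$
By \eqref{eq:factor}, the function $P/z^2$ is an integral polynomial in affine coordinates on $\mathcal C$. The same identity with $\vQ=0$ shows that $z^2\mid f$ on $\Lambda$. Since $f$ is anisotropic and has coefficients $O(T)$ in the original basis, every non-zero vector of $\Lambda$ has length $\gg zT^{-1/2}$.

The index of $\Lambda$ is at most $z^2$. For each $p\mid z$, the reduction of $\lambda$ modulo $p$ is an affine function on $\mathcal C$ which does not vanish identically. Hence the class has density at least $\varphi(z)/z^3$. There are therefore $O(T^\eps\varrho(z))$ non-empty classes.

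Remove the condition $\gcd(\lambda,z)=1$ by M\"obius inversion, and split $\mathcal C$ into cosets of $qm\Lambda$. This produces $O(q^2T^\eps)$ cosets of sublattices of $qm\Lambda$. On each of them, $e(bP/(qz^2))$ and the class of $\vx$ modulo $m$ are constant. The archimedean weight is a superposition, of total mass $O(1+|\gamma|)$, of indicator functions of sets
$$\{|\vx|\ll ZT^a:\ x_0\leq t_0,\ x_1\leq t_1,\ P\leq t_2\}.$$
Apply Davenport's lemma \cite{Da} in a reduced basis of the sublattice. It shows that the number of points of a coset in such a set is the area divided by the determinant, with error $O(1+ZT^{a+1/2}/(qz))$. The second term in this error dominates, as $q\leq R_0$. The main terms add up to $T^{2a}\Gamma(z)I(z)$, and the total error is
$$\ll q(1+|\gamma|)ZT^{a+1/2+\eps}\sum_{z\ll Z}\frac{\varrho(z)}z.$$
The first assertion now follows from Lemma \ref{lem:rho} and \eqref{eq:gcd}. For the second, use $|\Theta(\theta)|\leq\Theta(0)$, the first assertion and \eqref{eq:I}.
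\end{proof}

\subsection{Minor arcs}
Our hypothesis on $n$ says that
$$\kappa:=\frac{n-7}{(d-1)2^{d-1}}>12.$$
Let $\phi$ be any real polynomial of degree less than $d$, and let $\mathcal B\subset\RR^{n-2}$ be a box with sides $O(T)$. By Lemma \ref{lem:geom}(3), Birch's form of Weyl's inequality \cite[Lemma 4.3]{Bi} gives
\begin{equation}\label{eq:Birch}
\sum_{\vy'\in\mathcal B}e(\theta C_0(\vy')+\phi(\vy'))\ll T^{n-2+\eps}R^{-\kappa}
\qquad(\theta\notin\fM(R),\ R\leq T^{d-1}).
\end{equation}
The bound is uniform in $\phi$, which becomes constant after the $d-1$ differencings in the proof.

For a function $\Phi$ of $\vQ\in\ZZ^2$ in the range $|\vQ|\ll T^{a+1}$, let $\|\Phi\|_A$ be the least total variation of a measure on $\RR^2$ whose Fourier transform equals $\Phi$ in this range. This norm is submultiplicative. If $\Phi$ extends to a function of period $k$, then Cauchy's inequality and Parseval's identity bound $\|\Phi\|_A$ by $k$ times the supremum of that function. In particular, $\|\Phi\|_A\ll T^{a+1}\|\Phi\|_\infty$ in all cases. Put
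$$S_\vl(\theta,\Phi)=\sum_{\vy':\ \vy\in\fc}W(\vy/T)\,e(\theta C(\vy))\,\Phi(\vQ(\vy)).$$
We have $\deg\vQ<d$, and both $W$ and the congruence condition can be expanded in linear phases. So \eqref{eq:Birch} yields
\begin{equation}\label{eq:Weyl}
S_\vl(\theta,\Phi)\ll T^{n-2+\eps}\min\big(\|\Phi\|_\infty,\ \|\Phi\|_AR^{-\kappa}\big)\qquad(\theta\notin\fM(R)).
\end{equation}

Let $\cN^*$ be the contribution to $\cN(T,Z)$ from those $\vy$ for which $D$ is not a square. A star on a sum will indicate this condition. By orthogonality,
$$\cN^*=\int_0^1\sideset{}{^*}\sum_{\vl}S_\vl(\theta,\Theta(\theta))\,d\theta.$$
For $\theta\in\fM(R_0)$, define
$$\Sigma(\theta)=\sideset{}{^*}\sum_\vl\sum_{z\geq1}S_\vl\big(\theta,\Gamma(z)I(z)\big).$$

\begin{lemma}\label{lem:minor}
For each $\eta\in(0,1/2)$ there is $\delta>0$ such that
$$\cN^*=T^{2a}\int_{\fM(T^\eta)}\Sigma(\theta)\,d\theta+O(ZT^{n-\delta}).$$
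\end{lemma}

\begin{proof}
We work on the dyadic sets $\fM(2R)\setminus\fM(R)$, for $1/2\leq R\leq T^{d/2}$.

First let $R\geq R_0$. We combine \eqref{eq:Weyl}, the general bound for $\|\cdot\|_A$, the second part of Lemma \ref{lem:lattice} and \eqref{eq:Dsum}. The contribution to $\cN^*$ is
$$\ll ZT^{n+\eps}\cdot T^{a+1}R^{2-\kappa}.$$
This is acceptable, since $10(a-1/2)>a+1$.

On $\fM(R_0)$ we apply \eqref{eq:Weyl} to the error term in Lemma \ref{lem:lattice}, viewed as a function of $\vQ$. It contributes
$$\ll ZT^{n+\eps}\cdot T^{1/2-a}R^3\min(1,T^{a+1}R^{-\kappa})
\leq ZT^{n+\eps}\cdot T^{1/2-a+3(a+1)/\kappa}.$$
This is acceptable, since $\kappa>12$.

It remains to bound $\Sigma(\theta)$ when $T^\eta\leq R\leq R_0$. Let $z_1$ be the largest divisor of $z$ composed of primes dividing $mD$. The mean $\Gamma(z)$ is a product of $p$-adic integrals. By Lemma \ref{lem:rho}, those with $p\mid z/z_1$ are independent of $\vQ$. Since $P/z^2=f/z^2+\vQ\cdot\vx/z$, the others depend only on $\vQ$ modulo $qz_1$. Hence
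$$\|\Gamma(z)\|_A\ll Rz_1T^\eps s^{1/2}\langle z\rangle.$$
Fourier inversion of $\Xi$ gives $\|I(z)\|_A\ll(Z/z)^2$. We take a weighted geometric mean of the two bounds in \eqref{eq:Weyl}. Using \eqref{eq:I} and $|D|\ll T^2$, we obtain
$$S_\vl\big(\theta,\Gamma(z)I(z)\big)\ll T^{n-1+\eps}\,\frac{s^{1/2}\langle z\rangle}{|D|^{1/2}}\Big(\frac{z_1Z^2}{z^2}R^{1-\kappa}\Big)^{1/5}.$$
Now $\langle z\rangle z_1^{1/5}=\langle z_1\rangle z_1^{1/5}\leq z_1s^{1/5}$ by \eqref{eq:gcd}, and there are $O(T^\eps)$ possibilities for $z_1$. Summing over $z$, and then over $\vl$ by \eqref{eq:Dsum}, gives $\Sigma(\theta)\ll ZT^{n+1+\eps}R^{-11/5}$. The resulting contribution is $O(ZT^{n+\eps}R^{-1/5})$.
\end{proof}

\subsection{Major arcs}
From now on $\vQ=\vQ(\vy)$, and we write $\varrho_\vy$ for $\varrho$. Its period in $\vy$ can be much larger than $T$, so we begin by truncating it. Write $\varrho_\vy=1*\psi_\vy$, and put
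$$Y=T^{1/10},\qquad\varrho^\flat_\vy(z)=\sum_{k\mid z,\ k\leq Y}\psi_\vy(k).$$

\begin{lemma}\label{lem:trunc}
Let $r\leq T$ be even, let $\gcd(c,r)=1$, and let $t\ll T^A$. Then
$$\sideset{}{^*}\sum_{\vy}\Big|\sum_{\substack{z\leq t\\ z\equiv c\bmod r}}\big(\varrho_\vy(z)-\varrho_\vy^\flat(z)\big)\Big|\ll rtT^{n+1-1/1000}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:D}, each value of $D$ arises from $O(T^{n-1+\eps})$ vectors $\vy$. Put $S=T^{1/400}$. By Lemma \ref{lem:rho} and \eqref{eq:gcd}, the inner sum is $O(tT^\eps s^{1/2})$. So the $\vy$ with $s>S$ contribute $O(tT^{n+1+\eps}S^{-1/2})$.

Suppose that $s\leq S$, and write $\psi_\vy=\chi_D*g_\vy$ on odd integers. If $p\nmid2D$, then Lemma~\ref{lem:rho} gives $g_\vy(p)\ll1/p$, $g_\vy(p^2)\ll1$ and $g_\vy(p^j)=0$ for $j\geq3$. If $p\mid D$, it gives $g_\vy(p^j)\ll jp^{v_p(D)/2}$. Hence
$$\sum_{k\text{ odd}}|g_\vy(k)|k^{-2/3}\ll T^\eps S.$$
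The inner sum in the lemma is the sum of $\chi_D(j)g_\vy(k)$ over $ijk\leq t$ with $jk>Y$ and $ijk\equiv c\bmod r$. The terms with $k>S^6$ contribute $O(tT^\eps/S)$ to it.

Fix $i$ and $k\leq S^6$, and put $J=t/(ik)$. The variable $j$ runs over a set $\mathcal J$, independent of $\vy$, which is the part of a residue class modulo $r$ lying in a subinterval of $[1,J]$. This set is empty unless $J>T^{1/20}$. We claim that
\begin{equation}\label{eq:char}
\sum_{|D|\ll T^2}\Big|\sum_{j\in\mathcal J}\chi_D(j)\Big|\ll rJT^{2-1/40+\eps}.
\end{equation}
If $J\leq T^{3/2}$, the P\'olya--Vinogradov inequality in $D$ bounds the second moment by $O(T^\eps(T^2J+J^3))$, and Cauchy's inequality gives the claim. Let $J>T^{3/2}$. We estimate trivially the $O(rT)$ values of $D$ whose squarefree part divides $r$. For all other $D\neq0$, every twist of $\chi_D$ by a character modulo $r$ is non-principal. The P\'olya--Vinogradov inequality in $j$ then bounds the inner sum by $O(rT^{1+\eps})$. This proves \eqref{eq:char}.

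As $g_\vy(k)\ll T^\eps Sk^{2/3}$, the terms with $k\leq S^6$ contribute $O(rtS^5T^{n+1-1/40+\eps})$ in total.
\end{proof}

The local terms on the major arcs are
\begin{align*}
A_z(b/q)&=z^2\int e\Big(\frac{bG}{qz^2}\Big)\,d\vy\,d\vx,\\
J_w(\gamma)&=\frac1{w^2}\int_{\RR^{n+3}}W(\vv)\,\Omega(\vu,w)\,\Xi\Big(\frac G{w^2}-C(\vv)\Big)\,e\Big(\frac{\gamma G}{w^2}\Big)\,d\vv\,d\vu.
\end{align*}
The first integral is over those $(\vy,\vx)\in\hat\ZZ^{n+3}$ for which $z^2\mid G$, $(\vy,\vx,z)\in\fc$ and $(\vx,z)$ is primitive. In the second, $G$ stands for $G(\vv;\vu,w)$.

\begin{lemma}\label{lem:local}
Uniformly in $z\geq1$ and $w>0$, we have
$$A_z(b/q)\ll q^{-12},\qquad J_w(\gamma)\ll(1+|\gamma|)^{-2}.$$
Moreover $\sigma_p(z)=1+O(p^{-2})$, and
$$\sum_{b/q\in\QQ/\ZZ}A_z(b/q)=\fS(z),\qquad\int_\RR J_w(\gamma)\,d\gamma=\fJ(w).$$
If $p\nmid m$ and $j\geq1$, then $\varrho_\vy(p^j)$ has mean $1-p^{-2}$ over $\vy$.
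\end{lemma}

\begin{proof}
The quantity $A_z(b/q)$ is a product of local factors. Call $p$ \emph{deep} if $v_p(z)>v_p(m)+c_p$. Let $p$ be deep and let $\vx\in\ZZ_p^2$ be primitive. Choose a coordinate $y_i$ whose coefficient $c$ in $f_\vy(\vx)$ has valuation at most $c_p$. All difference quotients of $G$ in $y_i$ are congruent to $c$ modulo $z$. So as $y_i$ runs over a class modulo $m$, the value of $G$ is uniformly distributed on a coset of $mc\ZZ_p$. Since $z^2\in mc\ZZ_p$, the factor at $p$ vanishes if $p\mid q$, and is at most $|mc|_p^{-1}$ otherwise. If $p\nmid qm$, it equals $1-p^{-2}$, which is the measure of the set of primitive $\vx$. This also proves the last assertion.

The part $z_2$ of $z$ supported on primes which are not deep is bounded. For fixed $\vl$ and $\vx$, detect $z_2^2\mid P$ and the congruence modulo $m$ by additive characters. The product of the remaining factors becomes a bounded combination of means of $e(bC_0(\vy')/q+\phi(\vy'))$. Here $\deg\phi<d$ and the period is $O(q)$. Apply \eqref{eq:Birch} with $R=q/2$, and with $T\asymp q$ a multiple of both $q$ and the period. This bounds $A_z(b/q)$. The same argument bounds each local factor with $p\nmid mz$. The assertions about $\sigma_p$ and $\fS$ now follow by orthogonality.

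Finally, $J_w$ is the Fourier transform of
$$t\mapsto\int_{G=w^2t}W(\vv)\,\Omega(\vu,w)\,\Xi(t-C(\vv))\,\frac{d\vv\,d\vu}{dG}.$$
By Lemma \ref{lem:geom}(4), this function is smooth and of compact support, uniformly in $w$. Its value at $0$ is $\fJ(w)$.
\end{proof}

\begin{lemma}\label{lem:major}
There is $\delta_0>0$ such that, for $\theta\in\fM(T^{\delta_0})$,
$$\Sigma(\theta)=T^{n+1}\sum_{z\geq1}A_z(b/q)J_{z/Z}(\gamma)+O(ZT^{n+1-\delta_0}).$$
\end{lemma}

\begin{proof}
Put $V=T^{6\delta_0}$ and $r=qm$. Write $z=z_0z'$, where $z_0$ is composed of primes dividing $r$ and $\gcd(z',r)=1$.

We first discard, from both sides, the terms with $z\leq Z/V$ or $z_0>V$. By \eqref{eq:gcd}, the sum of $\langle z\rangle$ over these $z$ is
$$\ll\frac{ZT^\eps}V+ZT^\eps\sum_{V<z_0\ll Z}\frac{\langle z_0\rangle}{z_0}\ll ZT^\eps s^{1/5}V^{-1/5}.$$
So the cost is $O(ZT^{n+1+\eps}V^{-1/5})$. On the left this follows from Lemma \ref{lem:rho}, \eqref{eq:I} and \eqref{eq:Dsum}, and on the right from Lemma \ref{lem:local}.

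For the remaining $z$ we have $\Gamma(z)=\Gamma_0\,\varrho_\vy(z')$, where $\Gamma_0$ is the product of the factors at the primes dividing $r$. We have $|\Gamma_0|\leq V^2$. The substitution $\vx\mapsto z'\vx$ shows that, for given $z_0$, the factor $\Gamma_0$ depends only on $z'$ modulo $r$ and on $\vy$ modulo $rz_0^2$. The archimedean factor
$$W(\vy/T)\,e(\gamma C(\vy/T))\,I(z)$$
is a function of $(\vy/T,z/Z)$. On the range $z>Z/V$, this function and its first derivatives are $\ll V^{O(1)}$. All exponents $O(1)$ in this proof are absolute. By Lemma \ref{lem:trunc} and partial summation, we may replace $\varrho_\vy(z')$ by $\varrho_\vy^\flat(z')$ with an error $O(V^{O(1)}ZT^{n+1-1/1000})$.

The function $\psi_\vy(k)$ is $O(k^3)$ and has period $k^2$ in $\vy$. We restore the $O(T^{n+\eps})$ vectors $\vy$ for which $D$ is a square. We then sum over $\vy$ in residue classes modulo $rz_0^2k^2$. These two steps cost $O(V^{O(1)}Y^5ZT^{n+\eps})$. By Lemma \ref{lem:local}, the mean of $\psi_\vy(k)$ over $\vy$ is $\mu(k)/k^2$, where $\mu$ is the M\"obius function. So we can drop the condition $k\leq Y$ with an error $O(V^{O(1)}ZT^{n+1}/Y)$. By the Chinese remainder theorem, what is left for each $z$ is $T^{n+1}A_z(b/q)J_{z/Z}(\gamma)$. All the errors are acceptable when $\delta_0$ is small.
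\end{proof}

Take $\eta=\delta_0/3$ in Lemma \ref{lem:minor}, insert Lemma \ref{lem:major}, and complete the series and the integral using Lemma \ref{lem:local}. Since $2a-d=-1$, this gives
\begin{equation}\label{eq:Nstar}
\cN^*=T^n\sum_{z\geq1}\fS(z)\fJ(z/Z)+O(ZT^{n-\delta}).
\end{equation}

\subsection{Square discriminants}\label{sec:square}
We use a bound of Browning and Heath-Brown \cite[Corollary 2]{BHB05}. Suppose that an integral ternary quadratic form has determinant $\Delta\neq0$, and let $\Delta_0$ be the greatest common divisor of the $2\times2$ minors of its matrix. Then the number of its primitive zeros in a box centred at the origin, of volume $\mathcal V$, is
\begin{equation}\label{eq:BHB}
\ll\tau(|\Delta|)\Big(1+\big(\mathcal V\Delta_0^{3/2}/|\Delta|\big)^{1/3}\Big).
\end{equation}
Passing to a reduced basis of $\ZZ^3$ extends this to parallelepipeds centred at the origin. (If the lattice points in the parallelepiped lie in a plane, there are at most four primitive zeros.)

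\begin{lemma}\label{lem:square}
We have $\cN(T,Z)-\cN^*\ll ZT^{n-\delta}$.
\end{lemma}

\begin{proof}
Suppose first that $Z\leq T^{1/3}$, and fix $\vl$, $\vx$ and $z$. The function of $\vQ$ which equals $e(\theta P/z^2)$ when $z^2\mid P$, and vanishes otherwise, has $\|\cdot\|_A\leq1$. Integrating \eqref{eq:Weyl} over $\theta$ shows that the solutions $\vy'$ have total weight $O(T^{n-2-d+\eps})$. There are $O(T^{2+\eps})$ choices of $\vl$ and $O(Z^3T^{2a})$ choices of $(\vx,z)$. The total is $O(Z^3T^{n-1+\eps})$, which suffices.

Now let $Z>T^{1/3}$, and fix an admissible $\vy$ with $D$ a square. Factorising $f_\vy$ gives
$$G=\xi_1\xi_2-\frac{\Delta}{2D}z^2,$$
for rational linear forms $\xi_i(\vx,z)$ such that $(\xi_1,\xi_2,z)$ has determinant $\pm\sqrt D$. At the points being counted, $T^{-O(1)}\ll|\xi_i|\ll T^{O(1)}$. Splitting $|\xi_1|$ dyadically covers these points by $O(\log T)$ parallelepipeds of volume $O(|\Delta|Z^3D^{-3/2})$. By \eqref{eq:BHB}, the contribution of $\vy$ is
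$$\ll T^\eps\big(1+Z\sqrt{\Delta_0/D}\big).$$
We sum over $\vy$ using Lemma \ref{lem:D}. The first term gives $O(T^{n+\eps})$, which is acceptable. When restricted to $\Delta_0\leq T^{3/2}$, the second gives $O(ZT^{n-1/4+\eps})$. As $\Delta_0\mid D$, it remains to show that, for each $\vl$ and each divisor $k>T^{3/2}$ of $D$, only $O(T^{n-2-\delta})$ vectors $\vy'$ have $\Delta_0=k$.

Such a $\vy'$ is a root modulo $k$ of the minor $4\ell_0C-Q_0^2$. The leading form of this polynomial in $\vy'$ is $-Q_0(0,\vy')^2$ if that is non-zero, and $4\ell_0C_0(\vy')$ otherwise. So on every line in a suitable fixed integral direction, the minor is a polynomial of degree $j\leq d+1$ with a non-zero leading coefficient $c\ll T$. If $t_0,\dots,t_j$ are distinct integers which are roots of it modulo $k$, then Lagrange interpolation gives
$$k\mid c\prod_{i<i'}(t_i-t_{i'}).$$
These roots therefore span an interval of length $\gg T^{1/(j(j+1))}$. This gives the required saving.
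\end{proof}

Proposition \ref{prop:main} follows from \eqref{eq:Nstar} and Lemmas \ref{lem:local} and \ref{lem:square}. \qed

\subsection{Fibres of small height}
When $Z$ exceeds a large power of $T$, a crude count on each conic is enough. Much sharper results of this kind are known; see \cite{So}.

\begin{lemma}\label{lem:largeZ}
There is a constant $A_0\geq 0$, and there are numbers $c(T)$, such that for $T,Z\geq1$,
$$\cN(T,Z)=c(T)Z+O(T^{n+1+A_0}Z^{2/3}).$$
\end{lemma}

\begin{proof}
We treat each admissible $\vy$ separately. A singular fibre contributes $O(1)$, so we may assume that the conic is smooth and has a rational point. By Cassels \cite{Ca} it has a point of height $T^{O(1)}$. Hence it is parametrised by a triple $\mathbf q(t_0,t_1)$ of integral binary quadratic forms whose coefficients are $\ll T^{O(1)}$. Let $k\neq0$ be the determinant of their coefficient matrix. Then $|\mathbf q(t_0,t_1)|\gg T^{-O(1)}(t_0^2+t_1^2)$.

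For coprime $t_0,t_1$, the greatest common divisor $g$ of the entries of $\mathbf q$ divides $k$. Both $g$ and $\mathbf q/g\bmod m$ depend only on $(t_0,t_1)\bmod km$. The contribution of $\vy$ is thus a sum, over $T^{O(1)}$ residue classes, of counts of coprime pairs against a weight that is independent of $Z$ apart from a dilation by $\sqrt Z$. M\"obius inversion and Davenport's lemma evaluate each count as a constant times $Z$, with error $O(T^{O(1)}\sqrt Z\log2Z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:measure}}
Take $A=3(A_0+2)$. For $Z\geq T^A$, Lemma \ref{lem:largeZ} gives
$$\frac{\cN(T,Z)}{Z}=\frac{\cN(T,T^A)}{T^A}+O(T^{n-1}).$$
Each $\sigma_p$ extends to a bounded continuous function on $\ZZ_p\setminus0$, and the product defining $\fS$ converges uniformly. So $\fS$ is bounded and has mean value $\prod_p\int_{\ZZ_p}\sigma_p(z)\,dz$. Also $\fJ$ is continuous with compact support. Proposition \ref{prop:main} therefore yields
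\begin{equation}\label{eq:upper}
\cN(T,Z)\ll ZT^n,
\end{equation}
\begin{equation}\label{eq:limit}
\lim_{T,Z\to\infty}\frac{\cN(T,Z)}{ZT^n}=\int_0^\infty\fJ(w)\,dw\ \prod_p\int_{\ZZ_p}\sigma_p(z)\,dz,
\end{equation}
and
\begin{equation}\label{eq:limit1}
\lim_{T\to\infty}\frac{\cN(T,1)}{T^n}=\sum_{z\geq1}\fS(z)\fJ(z).
\end{equation}
Note that $\cN(T,Z)$ vanishes unless $T,Z\gg1$. Rescaling the weights therefore extends \eqref{eq:upper} to all $T,Z>0$. Negative $z$ are covered by the symmetry $(\vx,z)\mapsto(-\vx,-z)$. This proves (1).

Next we impose the primitivity of $\vy$. If $p\mid\vy$, then $(\vy;\vx,z)$ defines the same point of $X$ as $(\vy/p;\vx/g,p^az/g)$, where $g=\gcd(\vx,p^az)$ divides $p^a$. This transformation is injective and preserves admissibility. By \eqref{eq:upper}, such solutions contribute $O(p^{a}Z(T/p)^n)$. Hence the solutions with $\vy$ divisible by a prime greater than $K$ contribute $O(ZT^n/K)$.

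We deal with the primes $p\leq K$ by taking $m$ divisible by $K!$ and summing over the classes $\fc$ in which $\vy$ is primitive. For such classes, the factors in \eqref{eq:limit} at $\infty$ and at $p\mid m$ are integrals against $\omega_v$, by Fubini's theorem. The other factors have product $1+O(1/K)$. Letting $K\to\infty$ proves (2) for every product of $W$, $\Omega$ and the indicator function of a residue class. By (1) and the Stone--Weierstrass theorem, it follows for all test functions.

The same argument with \eqref{eq:limit1} shows that the limit $\omega'$ exists. Its projection to $\cT(\RR)$ is absolutely continuous with respect to the sum of the Leray measures on the slices with $z\in\ZZ\setminus0$ fixed. Each slice maps submersively to $X(\RR)$, so proper closed subsets of $X$ receive no mass. Finally, by (2), for any fixed large $Z$ the measures $\mu_{T,Z}$ do not tend to zero. They are rescalings of $\mu_{T,1}$, so $\omega'\neq0$. \qed

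\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:geom}(1), after replacing $H$ by a power we may assume that $L$ is one of
$$-K_X,\qquad -K_X+\alpha F\quad(\alpha>0),\qquad -K_X+\beta E\quad(\beta>0).$$
The complement of $U$ has measure zero for $\omega$ and for $\omega'$. So does the set $\{H=h\}$, for all but countably many $h$. We may therefore insert the indicator functions $1_U$ and $1_{H\leq h}$ in Theorem \ref{thm:measure}.

\subsubsection{The case $L=-K_X$}
Choose a non-negative $\rho\in C_c(\cT(\RR))$ whose integral over each orbit of \eqref{eq:action}, for $T,Z>0$ and with respect to $dT\,dZ/(TZ)$, equals $1$. The action multiplies $H$ by $ZT^n$. On putting $h=B/(ZT^n)$, we find that
$$4N(U,H,B)=B\int_0^\infty\left(\int_0^\infty\mu_{T,\,B/(hT^n)}\big(\rho\,1_U1_{H\leq h}\big)\frac{dT}T\right)\frac{dh}{h^2}.$$
The innermost integrand is bounded, by Theorem \ref{thm:measure}(1). It vanishes unless $h\gg1$ and $1\ll T\ll B^{1/n}$. By Theorem \ref{thm:measure}(2), for almost every $h$ the inner integral equals
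$$\big(\omega(\rho\,1_{H\leq h})+o(1)\big)\frac{\log B}n.$$
Dominated convergence gives
\begin{equation}\label{eq:const}
N(U,H,B)\sim c_HB\log B,\qquad c_H=\frac1{4n}\int\frac\rho H\,d\omega>0.
\end{equation}
We identify $c_H$ with Peyre's constant in \S\ref{sec:peyre}.

\subsubsection{The case $L=-K_X+\alpha F$}
By Theorem \ref{thm:measure}(1), there are $O(ZT^n)$ points of $U(\QQ)$ with $|\vy|\asymp T$ and $\max(|\vx|/T^a,|z|)\asymp Z$. These points have $H\asymp ZT^{n+\alpha}$. Summing dyadically, we see that the points with $|\vy|>T_0$ contribute $O(BT_0^{-\alpha})$.

The restriction of $H$ to a smooth fibre is an anticanonical height. So each fibre $X_y$ which meets $U$ contributes $(c_y+o(1))B$, where $c_y$ is its Peyre constant \cite{Pe}. Letting $T_0\to\infty$ gives
$$N(U,H,B)\sim B\sum_{y\in\pi(U)(\QQ)}c_y.$$
The sum is positive, since $U(\QQ)\neq\emptyset$ by \eqref{eq:const}.

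\subsubsection{The case $L=-K_X+\beta E$}
Choose a non-negative $\rho'\in C_c(\RR^{n+1}\setminus0)$ with $\int_0^\infty\rho'(\vy/T)\,dT/T=1$ for all $\vy\neq0$. Then
$$4N(U,H,B)=\frac Bn\int_0^\infty\mu_{(B/h)^{1/n},\,1}\big(\rho'\,1_U1_{H\leq h}\big)\frac{dh}{h^2}.$$
For each $h$ the test function has compact support. Its mass vanishes for small $h$, and it is $O(h^{1/(1+\beta)})$ by Theorem \ref{thm:measure}(1) and a dyadic decomposition. Theorem \ref{thm:measure}(3) and dominated convergence now give
$$N(U,H,B)\sim\frac B{4n}\int\frac{\rho'}H\,d\omega'.$$
The constant is finite. It is positive because $\omega'$ is non-zero and homogeneous under scaling by $T$. \qed

\subsection{Proof of Theorem \ref{thm:cubic}}
Choose coordinates $(x_0:x_1:w_0:\dots:w_n)$ on $\PP^{n+2}$ in which the line is $\mathbf w=0$. The cubic form is then
$$f_{\mathbf w}(\vx)+\vQ(\mathbf w)\cdot\vx+C(\mathbf w).$$
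Substituting $\mathbf w=z\vy$ and dividing by $z$ gives the equation \eqref{eq:G} of the blow-up, with $a=1$. The blow-up is smooth, so Theorem \ref{thm:main} applies. \qed

\section{Compatibility with conjectures}\label{sec:conj}

\subsection{Batyrev--Manin}
By definition, $a(L)$ is the least $t$ for which $tL+K_X$ is pseudo-effective. The invariant $b(L)$ is the codimension of the smallest face of the pseudo-effective cone containing $a(L)L+K_X$. If $L=iE+jF$ with $i,j>0$, then Lemma~\ref{lem:geom}(1) gives
$$a(L)=\max(1/i,\,n/j),\qquad b(L)=\begin{cases}2&\text{if }j=ni,\\1&\text{otherwise.}\end{cases}$$
These are the exponents found above.

\subsection{Peyre}\label{sec:peyre}
The effective cone constant of $X$ is
$$\int_0^\infty\!\!\int_0^\infty e^{-t_1-nt_2}\,dt_1\,dt_2=\frac1n.$$
The Galois action on $\Pic\bar X$ is trivial, and $\Br X=\Br\QQ$. So the constant predicted in \cite{Pe} is
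$$\frac1n\,\tau_\infty\prod_p\Big(1-\frac1p\Big)^2\tau_p,$$
where $\tau_v$ is the mass of the local Tamagawa measure on $X(\QQ_v)$. This measure is the quotient of $H_v^{-1}\omega_v$ by the Haar measure $dT\,dZ/|TZ|_v$ on $\mathbb G_m^2(\QQ_v)$; see \cite{Sa}. Hence
$$\int_{\cT(\RR)}\frac{\rho}{H_\infty}\,d\omega_\infty=4\tau_\infty,\qquad
\int_{\cT(\ZZ_p)}\frac{d\omega_p}{H_p}=\Big(1-\frac1p\Big)^2\tau_p,$$
and the prediction agrees with \eqref{eq:const}. Since the metric is arbitrary, it also follows that the points of $U(\QQ)$ are equidistributed in the adelic points of $X$ with respect to the Tamagawa measure.

\subsection{Batyrev--Tschinkel}
Let $L=-K_X+\alpha F$ with $\alpha>0$. Our leading constant is the sum of the constants $c_y$ of the fibres, as Batyrev and Tschinkel \cite{BT} predict. Their Conjecture 3.5.1 asserts further that $c_y$ has order $|\vy|^{-n-1-\alpha}$ on a dense open set, where $\vy$ is a primitive representative of $y$. Frei and Loughran \cite{FL} showed that both implied inequalities can fail for conic bundles. For our varieties, both hold on average. Here $|\cdot|$ is the maximum norm.

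\begin{corollary}
For $X$ as in Theorem \ref{thm:main} and all sufficiently large $T$,
$$\sum_{\substack{y\in\pi(U_0)(\QQ)\\ T<|\vy|\leq2T}}c_y\asymp T^{-\alpha}.$$
\end{corollary}

\begin{proof}
The sum is the limit, as $B\to\infty$, of $B^{-1}$ times the number of points of height at most $B$ on these fibres. The upper bound was shown in the proof of Theorem~\ref{thm:main}. For the lower bound, apply Theorem \ref{thm:measure}(2) with a test function supported in $1<|\vv|<2$, taking $Z$ to be a small constant multiple of $B/T^{n+\alpha}$.
\end{proof}

\end{document}
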